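# Full Abstraction for the Resource Lambda Calculus without Tests, through Barbs and Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extensional relational model $\mathcal D$ was conjectured to be fully abstract for the resource $\lambda$-calculus. Breuvart refuted the conjecture for may-solvability, and the known positive results either add tests to the calculus or remove promotion. We show that the language can be left unchanged if the observation is refined. The model $\mathcal D$ is inequationally fully abstract for the whole calculus when one observes convergence to free head variables, and also when one observes the number of head variables of an outer normal form. We then determine all the first-order data types for which relational semantics can be fully abstract. If the observable results form a set $T$ of finite trees, a fully abstract model exists in $\mathbf{Rel}$, for some exponential, exactly when $T$ has unbounded Strahler number. In that case de Carvalho's model is one. The results on free head variables and on trees of unbounded Strahler number extend to the calculus with non-negative real coefficients.

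## 1. Introduction

In the testing theory of processes [11], success is announced by the observer. A process that gets stuck on a private channel has not passed the test, and for the same reason barbs are taken on free names [20]. In the $\lambda$-calculus one usually counts every head normal form as a success, whether its head variable is free or bound. This is harmless there. We will see that it matters in the presence of resources.

**Resource Lambda Calculi.** In the resource calculus, or $\partial\lambda$-calculus, a function is applied to a bag of linear and reusable arguments. The calculus comes from Boudol's work [3] and from the differential $\lambda$-calculus [14, 24]. Its canonical model is the relational model $\mathcal D$ of [9], whose points record how many times each argument is used.

**Full Abstraction.** Bucciarelli, Carraro, Ehrhard and Manzonetto conjectured that $\mathcal D$ is fully abstract for this calculus [7]. They proved it for the promotion-free fragment and, in the spirit of [4], for an extension with *tests* [8]. Breuvart [5] then disproved the conjecture. He defined a term behaving like the infinite sum
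$$\textstyle\sum_{n\ge1}\lambda u_1\dots u_n w.\,w[\mathbf I[u_1^!]\cdots[u_n^!]].$$
It is may-solvable in every context in which the identity $\mathbf I$ is, although its interpretation does not contain that of $\mathbf I$. A context supplies finitely many arguments, so some summand stops on its bound variable $w$. The conclusion drawn in [8] is that tests are necessary. That paper ends by asking whether some other relational model, possibly for another exponential comonad, is fully abstract.

We ask instead which observations relational semantics describes, keeping the syntax and the reduction as they are. Our first result is that the conjecture becomes true when only free head variables count as success.

**Theorem A.** *For all terms of the $\partial\lambda$-calculus, inclusion of interpretations in $\mathcal D$ is the observational preorder of barbed convergence. It is also the observational preorder of may-solvability graded by the number of head variables.*

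The other usual way of observing a program is to read the data it returns. In an untyped calculus one must choose a data type, and one might expect the choice to be irrelevant. It is not. Let $\mathcal E$ be the relational model over infinitely many atoms, that is, de Carvalho's system of non-idempotent intersection types [10].

**Theorem B.** *Let $T$ be any non-empty set of finite trees, and observe evaluation to the elements of $T$. The following are equivalent:*

1. *the Strahler numbers of the elements of $T$ are unbounded;*
2. *$\mathcal E$ is inequationally fully abstract;*
3. *some relational model, for some exponential comonad on $\mathbf{Rel}$, is equationally fully abstract.*

Thus binary trees admit a fully abstract relational model, while Booleans, numerals, words and lists of lists of Booleans admit none. This answers both questions of [8] for every such observation. We do not settle them for plain may-solvability, the observation for which they were posed.

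Our separating contexts are adapted from those of [8]. Without tests they no longer isolate a point of the model, and two further arguments are needed. For Theorem A we use a counting invariant, familiar from categorial grammar [2]. For Theorem B we cut a tree into pieces that can be reassembled in only one way.

Manzonetto and Pagani proved a separation theorem for *normal* resource terms [19]. Tree equalities on pure $\lambda$-terms have been made observable by enriching the contexts [12, 13]. More recently, the relational equivalence and preorder on $\lambda$-terms were characterized by counting interactions in a coloured calculus [1, 17]. Here terms and contexts range over the same calculus, with no restriction on the terms. The special role of binary trees recalls Statman's hierarchy of simple types [22].

**Contributions.** Sections 2 and 3 present the calculus, the observations and the two models. Theorem A is proved in Section 4 and Theorem B in Section 5. Section 6 drops the idempotency of sums assumed in [8], and proves full abstraction with real coefficients.

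## 2. The $\partial\lambda$-Calculus

### 2.1. Syntax and reduction

We use the test-free fragment of the calculus of [8, §7]. Terms and bags are given by
$$M,N,L::=x\mid\lambda x.M\mid MP,\qquad P::=[L_1,\dots,L_k,\mathbb N^!],$$
where $\mathbb N$ is a finite sum of terms. Sums are idempotent, and the constructors extend to sums by linearity, except under $!$. The $L_i$ are the *linear* resources. We omit $\mathbb N^!$ when $\mathbb N=0$. Reduction is the contextual closure of
$$(\lambda x.M)[L_1,\dots,L_k,\mathbb N^!]\to M\langle L_1/x\rangle\cdots\langle L_k/x\rangle\{\mathbb N/x\},$$
where $\langle L/x\rangle$ is the linear substitution and $\{\mathbb N/x\}$ the ordinary one. Its reflexive and transitive closure is $\twoheadrightarrow$.

**Notation.** We set $\mathbf I:=\lambda x.x$, $\ \oplus\mathbb M:=\mathbf I[\mathbb M^!]$ and $\eta(M):=\lambda w.M[w^!]$ with $w$ fresh. Note that $\oplus\mathbb M$ is a single term reducing to $\mathbb M$. A *context* $C$ is a term with one hole, and $C\langle M\rangle$ is obtained by filling the hole, possibly capturing variables.

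A term is *finite* if all its reusable resources are $0$. Reducing a finite term gives a sum of strictly smaller finite terms. A finite normal term has the form $\lambda\vec z.\,yP_1\cdots P_k$, where the $P_i$ are bags of finite normal terms.

### 2.2. Approximants

The *Taylor expansion* $M^\circ$ is the set of finite terms obtained from $M$ by replacing, hereditarily, each $\mathbb N^!$ with finitely many linear resources taken from $\mathbb N^\circ$ [8, §8.1]. The expansion of a sum is the union of the expansions of its summands.

**Definition 2.1.** The set $\mathcal A(M)$ of *approximants* of $M$ consists of the finite normal terms $t$ such that $t\in\mathbb M^\circ$ for some $\mathbb M$ with $M\twoheadrightarrow\mathbb M$.

An *outer normal form* is a term $\lambda\vec z.\,yP_1\cdots P_k$ whose linear resources are outer normal forms. Its *head variables* are $y$ and those of its linear resources. A term is may-solvable when it reduces to a sum containing an outer normal form [21], that is, when $\mathcal A(M)\neq\emptyset$.

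### 2.3. Observations

Fix a set $\Sigma$ of variables, called *constructors*, each with an arity. We assume that infinitely many variables lie outside $\Sigma$. A tree $c(\tau_1,\dots,\tau_k)$ over $\Sigma$ is identified with the finite term $c[\tau_1]\cdots[\tau_k]$.

**Definition 2.2.**

1. A finite normal term is *barbed* if all its variable occurrences are free. We write $M{\downarrow_b}$ if $\mathcal A(M)$ contains a barbed term.
2. We write $M{\downarrow_n}$ if $\mathcal A(M)$ contains a term with at most $n$ variable occurrences.
3. $M$ *evaluates to* the tree $\tau$, written $M\Downarrow\tau$, if $\tau\in\mathcal A(M)$.

So $M{\downarrow_b}$ says that $M$ may reduce to an outer normal form whose head variables are all free. Likewise, $M{\downarrow_n}$ says that it may reduce to one with at most $n$ head variables.

On ordinary $\lambda$-terms these notions are familiar. The first asks for a head normal form with a free head variable, the second is solvability for every $n\geq1$, and the third is $\beta$-conversion to $\tau$.

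**Definition 2.3.** Let $T$ be a non-empty set of trees over $\Sigma$. Quantifying over all contexts $C$, we set:

- $M\sqsubseteq_bN$ if $C\langle M\rangle{\downarrow_b}$ implies $C\langle N\rangle{\downarrow_b}$;
- $M\sqsubseteq_\#N$ if $C\langle M\rangle{\downarrow_n}$ implies $C\langle N\rangle{\downarrow_n}$, for all $n$;
- $M\sqsubseteq_TN$ if $C\langle M\rangle\Downarrow\tau$ implies $C\langle N\rangle\Downarrow\tau$, for all $\tau\in T$.

We write $\approx_T$ for the equivalence induced by $\sqsubseteq_T$.

## 3. Two Relational Models

### 3.1. Points and typings

The set $\mathcal E$ is freely generated from an infinite set of atoms $\iota$ by the constructor $a::\alpha$, where $a$ is a finite multiset of elements of $\mathcal E$. The set $\mathcal D$ is generated in the same way from a single atom $*$, subject to $[\,]::*=*$.

In both sets $::$ is injective. Every point is uniquely written
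$$\alpha=a_1::\cdots::a_r::\iota$$
with $\iota$ an atom, where in $\mathcal D$ we take $r$ minimal. The elements of $a_1,\dots,a_r$, counted with multiplicity, are the *children* of $\alpha$.

An *environment* $\Gamma$ maps variables to finite multisets of points, almost all empty. Environments are added pointwise. The typing rules are
$$x:[\alpha]\vdash x:\alpha\qquad\qquad\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lambda x.M:a::\alpha}$$
$$\frac{\Gamma_0\vdash M:[\beta_1,\dots,\beta_{k+m}]::\alpha\qquad\Gamma_i\vdash L_i:\beta_i\quad(1\le i\le k+m)}{\Gamma_0+\dots+\Gamma_{k+m}\vdash M[L_1,\dots,L_k,\mathbb N^!]:\alpha}$$
where $m\ge0$ and $L_{k+1},\dots,L_{k+m}$ are summands of $\mathbb N$, possibly repeated.

The interpretation $[\![M]\!]$ is the set of derivable pairs $(\Gamma,\alpha)$, and sums are interpreted by unions. We add a superscript $\mathcal D$ or $\mathcal E$ when needed. In a typing of a finite term, $\Gamma(x)$ has exactly one element for each free occurrence of $x$.

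A derivation for $C\langle M\rangle$ uses finitely many typings of $M$ at the hole. Hence $[\![M]\!]\subseteq[\![N]\!]$ implies $[\![C\langle M\rangle]\!]\subseteq[\![C\langle N\rangle]\!]$. Also, $[\![M]\!]\subseteq[\![N]\!]$ is equivalent to $[\![\lambda\vec x.M]\!]\subseteq[\![\lambda\vec x.N]\!]$. It is therefore enough to separate closed terms.

### 3.2. Approximation

We use three known facts. They are proved in [8, §§7–8], and [18] covers (F1) and (F2) for all linear reflexive objects of the relational semantics, $\mathcal E$ included.

- **(F1)** The interpretation is invariant under reduction.
- **(F2)** $[\![M]\!]=\bigcup_{s\in M^\circ}[\![s]\!]$.
- **(F3)** If a redex $R$ has contractum $\mathbb M$, then every $r\in R^\circ$ is a redex whose contractum is included in $\mathbb M^\circ$.

**Proposition 3.1.** *In both models, $[\![M]\!]=\bigcup_{t\in\mathcal A(M)}[\![t]\!]$.*

*Proof.* The inclusion $\supseteq$ follows from (F1) and (F2). For the converse, by (F2), it suffices to show that every typing of a term $s\in M^\circ$ is a typing of some $t\in\mathcal A(M)$. We use induction on the size of $s$.

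If $s$ is normal, take $t=s$. Otherwise a redex of $s$ comes from an occurrence $R$ of a redex in $M$. Contracting $R$ gives $M\to\mathbb M$. The term $s$ contains at least one copy of this occurrence, and its copies are pairwise disjoint. Contract all of them. By (F3) we obtain a sum of smaller terms of $\mathbb M^\circ$, and by (F1) one of them has the given typing. It belongs to $M'^\circ$ for a summand $M'$ of $\mathbb M$, and $\mathcal A(M')\subseteq\mathcal A(M)$. We conclude by the induction hypothesis. ∎

## 4. Full Abstraction for the $\partial\lambda$-Calculus without Tests

### 4.1. Building separating contexts

This subsection applies to both models. Fix a point $\alpha$ and view it as a finite tree, through the child relation. We call the nodes of this tree *occurrences*. An occurrence is *positive* if its depth is even, and *negative* otherwise. Choose a fresh variable $f_\gamma$ for each negative occurrence $\gamma$.

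**Definition 4.1.** For a positive occurrence $\beta=a_1::\cdots::a_r::\iota$ we define the context
$$\beta^+\langle\cdot\rangle:=\langle\cdot\rangle\,[\gamma^-\mid\gamma\in a_1]\cdots[\gamma^-\mid\gamma\in a_r].$$
For a negative occurrence $\gamma=a_1::\cdots::a_r::\iota$ with children $\beta_1,\dots,\beta_m$, where $\beta_j$ lies in $a_{i_j}$, we define the finite term
$$\gamma^-:=\lambda z_1\dots z_r.\,f_\gamma\,[\beta_1^+\langle z_{i_1}\rangle]\cdots[\beta_m^+\langle z_{i_m}\rangle].$$

**Example.** For $\alpha=[[*]::*,\,*]::*$ we get $\alpha^+\langle M\rangle=M[\lambda z.f[z],\,g]$.

These are the contexts of [8, §5.1], with free variables in place of the test operators. A free variable accepts further arguments, and nothing forces $M$ to have no further abstractions. The next lemma describes exactly the resulting loss of precision.

A *filling* is a map $\theta$ from occurrences to points. For an occurrence $\beta=a_1::\cdots::a_r::\iota$ we put
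$$\beta^\theta:=a_1^\theta::\cdots::a_r^\theta::\theta(\beta),$$
where $a^\theta$ is defined elementwise. The environment $\Gamma_\theta$ gives each $f_\gamma$ the single type
$$[\theta(\beta_1)]::\cdots::[\theta(\beta_m)]::\theta(\gamma),$$
where $\beta_1,\dots,\beta_m$ are the children of $\gamma$. The pair $(\Gamma_\theta,\theta(\alpha))$ determines $\theta$.

**Lemma 4.2.** *Let $M$ be closed. Then $\Gamma\vdash\alpha^+\langle M\rangle:\delta$ if and only if there is a filling $\theta$ such that $\Gamma=\Gamma_\theta$, $\ \delta=\theta(\alpha)$ and $\vdash M:\alpha^\theta$.*

*Proof.* Write $\Gamma_\theta|_\beta$ for the part of $\Gamma_\theta$ concerning $\beta$ and its descendants. We show by mutual induction that, as $\theta$ varies:

- the typings of $\gamma^-$ are exactly $\Gamma_\theta|_\gamma\vdash\gamma^-:\gamma^\theta$;
- the typings of $\beta^+\langle z\rangle$ are exactly $\Gamma_\theta|_\beta,\ z:[\beta^\theta]\vdash\beta^+\langle z\rangle:\theta(\beta)$.

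For $\gamma^-$, let $\theta(\gamma)$ be the type of the body. By induction the arguments of $f_\gamma$ have types $\theta(\beta_j)$, and the $j$-th one contributes $\beta_j^\theta$ to the multiset of $z_{i_j}$. This determines both the type of $f_\gamma$ and the type of the abstraction.

For $\beta^+\langle z\rangle$, let $\theta(\beta)$ be the type of the result. By induction the bags have types $a_1^\theta,\dots,a_r^\theta$, so $z$ has type $\beta^\theta$.

The same argument at the root, with $M$ in place of $z$, proves the lemma. ∎

### 4.2. Counting occurrences

For the rest of this section we work in $\mathcal D$. Define the *size* and the *balance* of a point by
$$|\alpha|:=1+\sum_{\beta\text{ child of }\alpha}|\beta|,\qquad\chi(\alpha):=1-\sum_{\beta\text{ child of }\alpha}\chi(\beta).$$
Extend both additively to multisets and environments. Then $|a::\alpha|=|a|+|\alpha|$ and $\chi(a::\alpha)=\chi(\alpha)-\chi(a)$. Moreover $|\alpha|$ and $\chi(\alpha)$ have the same parity.

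**Lemma 4.3.** *If $\Gamma\vdash M:\alpha$ then $\chi(\alpha)=\chi(\Gamma)$. In particular, every type of a closed term has balance $0$.*

*Proof.* The axiom is clear. For an abstraction, $\chi(\alpha)=\chi(\Gamma)+\chi(a)$ gives $\chi(a::\alpha)=\chi(\Gamma)$. For an application, add $\chi(\Gamma_0)=\chi(\alpha)-\sum_i\chi(\beta_i)$ and the equations $\chi(\Gamma_i)=\chi(\beta_i)$. ∎

This invariant fails in the calculus with tests, where $*$ is the type of a closed term.

A point is *flat* if all its children are $*$. An environment is flat if all its points are. A flat point with $k$ children has balance $1-k$.

**Lemma 4.4.**

1. *$M{\downarrow_b}$ if and only if $\Gamma\vdash M:*$ for some flat $\Gamma$.*
2. *$M{\downarrow_n}$ if and only if $\Gamma\vdash M:\alpha$ for some $\Gamma,\alpha$ with $|\Gamma|+|\alpha|\le2n$.*

*Proof.* By Proposition 3.1 it suffices to treat a finite normal term $t=\lambda\vec z.\,yP_1\cdots P_k$. Let $t_1,\dots,t_m$ be the resources in its bags. We use induction on $t$.

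(1) Suppose that $t$ is barbed. Type each $t_j$ with $*$, and type $y$ with the flat point that gives the body the type $*$. The variables $\vec z$ do not occur and $[\,]::*=*$, so $t$ has type $*$.

Conversely, let $\Gamma\vdash t:*$ with $\Gamma$ flat. The variables $\vec z$ receive empty multisets, so they do not occur. Hence $y$ has a flat type, and each $t_j$ has type $*$ in a flat environment. The $t_j$ are barbed by induction, and so is $t$.

(2) Abstraction does not change $|\Gamma|+|\alpha|$. Suppose that the body has type $\delta$ and that $\Gamma_j\vdash t_j:\beta_j$. The type of $y$ then has size $|\delta|+\sum_j|\beta_j|$, so
$$|\Gamma|+|\alpha|=2|\delta|+\sum_j\big(|\Gamma_j|+|\beta_j|\big).$$
The least possible value is therefore twice the number of variable occurrences of $t$. It is reached by taking $\delta=*$ everywhere. ∎

**Lemma 4.5.** *Let $M$ be closed and $\chi(\alpha)=0$. The following are equivalent:*

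1. *$\vdash M:\alpha$;*
2. *$\alpha^+\langle M\rangle{\downarrow_b}$;*
3. *$(\lambda\vec f.\,\alpha^+\langle M\rangle){\downarrow_n}$, where $n=|\alpha|/2$ and $\vec f$ lists the variables $f_\gamma$.*

*Proof.* Let $\theta_*$ be the filling with constant value $*$, so that $\alpha^{\theta_*}=\alpha$.

(1 ⇔ 2) By Lemmas 4.2 and 4.4, statement (2) holds if and only if $\vdash M:\alpha^\theta$ for some $\theta$ with $\Gamma_\theta$ flat and $\theta(\alpha)=*$. These two conditions say that $\theta$ is $*$ on positive occurrences and flat on negative ones. In particular $\theta_*$ satisfies them.

Unfolding the definition of balance gives
$$\chi(\alpha^\theta)=\sum_{\beta\text{ positive}}\chi(\theta(\beta))-\sum_{\gamma\text{ negative}}\chi(\theta(\gamma)).$$
For such a filling, $\chi(\alpha^\theta)$ is therefore $\chi(\alpha)$ plus the total number of children of the points $\theta(\gamma)$. We have $\chi(\alpha)=0$ by hypothesis, and $\chi(\alpha^\theta)=0$ by Lemma 4.3. Hence $\theta=\theta_*$.

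(1 ⇔ 3) We have $|\Gamma_\theta|+|\theta(\alpha)|=\sum_\beta|\theta(\beta)|$, where the sum ranges over all $|\alpha|$ occurrences. This is at most $|\alpha|$ exactly when $\theta=\theta_*$. We conclude by Lemmas 4.2 and 4.4. ∎

### 4.3. (In)equational full abstraction

**Theorem 4.6 (Theorem A).** *For all terms $M,N$,*
$$[\![M]\!]^{\mathcal D}\subseteq[\![N]\!]^{\mathcal D}\iff M\sqsubseteq_bN\iff M\sqsubseteq_\#N.$$

*Proof.* Inclusion implies both preorders, by monotonicity and Lemma 4.4.

Conversely, we may assume that $M$ and $N$ are closed. Let $\vdash M:\alpha$. Then $\chi(\alpha)=0$ by Lemma 4.3, so $M$ satisfies (2) and (3) of Lemma 4.5. Either preorder transfers one of these properties to $N$, and Lemma 4.5 gives $\vdash N:\alpha$. ∎

The model $\mathcal D$ is also fully abstract for the calculus with tests [8, §8.2]. Hence contexts with tests separate no more test-free terms than barbed convergence does.

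## 5. Observing Data

In this section typings are taken in $\mathcal E$. We write $\tau|_p$ for the subtree of $\tau$ at position $p$, and $\varepsilon$ for the root position. Two positions are *incomparable* if neither is a prefix of the other.

**Definition 5.1.** The *Strahler number* $\mathrm{st}(\tau)$ [23] is determined as follows. We always have $\mathrm{st}(\tau)\ge0$. We have $\mathrm{st}(\tau)\ge n+1$ if and only if there are incomparable positions $p,q$ with $\mathrm{st}(\tau|_p)\ge n$ and $\mathrm{st}(\tau|_q)\ge n$.

Booleans, numerals and words have Strahler number $0$. Lists of Booleans have Strahler number at most $1$, and the complete binary tree of height $n$ has Strahler number $n$.

### 5.1. Trees in the model

Given a tree $\tau$, choose distinct atoms $\iota_p$ for its positions. The environment $\Gamma_\tau$ has one entry for each position $p$. If $p$ carries the constructor $c$ of arity $k$, this entry gives $c$ the type
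$$[\iota_{p1}]::\cdots::[\iota_{pk}]::\iota_p.$$

**Lemma 5.2.** *Let $\Gamma\subseteq\Gamma_\tau$, and let $\Theta$ be an environment on variables that are not constructors. Suppose that $\Gamma+\Theta\vdash t:\iota_p$ with $t$ finite and normal.*

*Then $t$ is obtained from $\tau|_p$ by replacing the subtrees at pairwise incomparable positions $q_1,\dots,q_m$ of $\tau$, where $m\geq 0$, with terms $y_j\vec P_j$ headed by variables of $\Theta$. The derivation gives $y_j\vec P_j$ the type $\iota_{q_j}$. It types each constructor outside these terms with the entry of its own position.*

*Proof.* By induction on $t$. Since its type is an atom, $t$ is not an abstraction. If its head variable is in $\Theta$, take $m=1$ and $q_1=p$.

Otherwise the head is typed by an entry of $\Gamma_\tau$. The result has type $\iota_p$, so this is the entry of $p$, and the head is applied to exactly $k$ singleton bags. Their elements have types $\iota_{p1},\dots,\iota_{pk}$, and the induction hypothesis applies to them. ∎

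**Corollary 5.3.** *$M\Downarrow\tau$ if and only if $\Gamma_\tau\vdash M:\iota_\varepsilon$. Hence $[\![M]\!]^{\mathcal E}\subseteq[\![N]\!]^{\mathcal E}$ implies $M\sqsubseteq_TN$, for every $T$.*

*Proof.* By Lemma 5.2 with $\Theta$ empty, $\tau$ is the only finite normal term with this typing. Apply Proposition 3.1 and monotonicity. ∎

Conversely, every point can be detected by trees, provided that we may choose the constructors. Let $\alpha\in\mathcal E$, and let $\theta_0$ be the filling that sends each occurrence to its own final atom. Regard each $f_\gamma$ as an auxiliary constructor, whose arity is the number of children of $\gamma$. Let $S_\alpha$ be the set of trees $\sigma$ over these constructors such that $\Gamma_{\theta_0}\vdash\sigma:\theta_0(\alpha)$. Each $f_\gamma$ occurs exactly once in such a tree.

**Lemma 5.4.** *For $M$ closed, $\vdash M:\alpha$ if and only if $\alpha^+\langle M\rangle\Downarrow\sigma$ for some $\sigma\in S_\alpha$.*

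*Proof.* By Lemma 4.2, $\vdash M:\alpha$ is equivalent to $\Gamma_{\theta_0}\vdash\alpha^+\langle M\rangle:\theta_0(\alpha)$. By Proposition 3.1, this holds exactly when an approximant of $\alpha^+\langle M\rangle$ has that typing.

A finite normal term of atomic type in a part of $\Gamma_{\theta_0}$ is not an abstraction. Its head is fully applied to singleton bags, whose elements have atomic types. By induction it is a tree. So the finite normal terms with the typing above are exactly the elements of $S_\alpha$. ∎

### 5.2. Unbounded Strahler number

We now translate trees over auxiliary constructors into elements of $T$. Since $T$ is arbitrary, no encoding is given in advance. We obtain one by cutting a large element of $T$ into pieces.

**Definition 5.5.** A *cut of $\tau$ along $\sigma$* is a map $\kappa$ from the positions of $\sigma$ to those of $\tau$ such that:

- $\kappa(\varepsilon)=\varepsilon$;
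- the children $v1,\dots,vk$ of a position $v$ are sent to pairwise incomparable positions strictly below $\kappa(v)$.

The *piece* $\pi_v(z_1,\dots,z_k)$ is the subtree $\tau|_{\kappa(v)}$ in which the subtree at $\kappa(vi)$ is replaced by a fresh variable $z_i$, for each $i$. The constructor occurrences of the pieces partition the positions of $\tau$.

Let $h_v$ be the height of $\tau|_{\kappa(v)}$. The cut is *rigid* if:

- **(R1)** each $\pi_v$ contains a longest branch of $\tau|_{\kappa(v)}$;
- **(R2)** the numbers $h_v$ are pairwise distinct.

**Lemma 5.6.** *For every $\sigma$ there is an $r$ such that every $\tau$ with $\mathrm{st}(\tau)\ge r$ has a rigid cut along $\sigma$.*

*Proof.* We prove more, by induction on $\sigma$. For every $m$ there is an $r$ with the following property: given $\tau$ with $\mathrm{st}(\tau)\ge r$ and a set $F$ of at most $m$ integers, there is a rigid cut with $h_v\notin F$ for all $v\neq\varepsilon$.

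This is trivial if $\sigma$ is a leaf. Otherwise let $\sigma_1,\dots,\sigma_k$ be its immediate subtrees. Let $m'$ be $m$ plus the number of positions of $\sigma$. Let $r'$ be suitable for $m'$ and all the $\sigma_i$, and put $r:=r'+m'+k$.

The tree $\tau$ has $2^k\ge k+1$ pairwise incomparable positions whose subtrees have Strahler number at least $r'+m'$. Fix a longest branch of $\tau$. It meets at most one of these positions, so we can keep $k$ of them, $p_1,\dots,p_k$, off the branch.

Treat $i=1,\dots,k$ in turn. Let $F_i$ consist of $F$ and the heights already used for $\sigma_1,\dots,\sigma_{i-1}$. It has at most $m'$ elements. Inside $\tau|_{p_i}$ there is a strictly decreasing chain of $m'+1$ subtrees of Strahler number at least $r'$. Their heights are distinct, so one of them has its height outside $F_i$. Send the root of $\sigma_i$ to that subtree, and cut it along $\sigma_i$ by the induction hypothesis, avoiding $F_i$.

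The root piece contains the fixed branch, and $h_\varepsilon$ exceeds all the other heights. So the resulting cut is rigid. ∎

A piece *fits* at a position $q$ if $\tau|_q$ is obtained from it by substituting trees for the variables $z_i$. It then *covers* the positions occupied by its constructors.

**Lemma 5.7.** *Let $\kappa$ be a rigid cut. Suppose that each $\pi_v$ fits at a position $q_v$, and that the covered sets are pairwise disjoint. Then $q_v=\kappa(v)$ for all $v$.*

*Proof.* We proceed by decreasing $h_v$. Assume that $q_w=\kappa(w)$ whenever $h_w>h_v$. The piece $\pi_v$ covers $q_v$, so $q_v$ is covered by none of those pieces. In the original partition, $q_v$ therefore belongs to a piece $\pi_w$ with $h_w\le h_v$. By (R1),
$$h_v\le\operatorname{height}(\tau|_{q_v})\le h_w\le h_v.$$
Thus $w=v$ by (R2). Finally, $q_v$ extends $\kappa(v)$ and the two subtrees have the same height, so $q_v=\kappa(v)$. ∎

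**Proposition 5.8.** *Let $T$ have unbounded Strahler number, and let $\sigma$ be a tree whose positions $v$ carry pairwise distinct auxiliary constructors $f_v$. There are $\tau\in T$ and a finite context $K$ such that, for every term $X$ whose free variables are among the $f_v$,*
$$K\langle X\rangle\Downarrow\tau\iff X\Downarrow\sigma.$$

*Proof.* By Lemma 5.6, choose $\tau\in T$ with a rigid cut $\kappa$ along $\sigma$. List the positions of $\sigma$ as $v_1,\dots,v_n$, and set
$$L_v:=\lambda\vec z.\,\pi_v(\vec z),\qquad K:=(\lambda f_{v_1}\dots f_{v_n}.\langle\cdot\rangle)[L_{v_1}]\cdots[L_{v_n}].$$

Consider a derivation of $\Gamma_\tau\vdash K\langle X\rangle:\iota_\varepsilon$. It types each $L_v$ exactly once, and the environments of these typings add up to $\Gamma_\tau$. The body of $L_v$ is a fully applied constructor, so it has type $\iota_{q_v}$ for some position $q_v$. By Lemma 5.2, $\pi_v$ fits at $q_v$ and consumes exactly the entries of the positions it covers. The covered sets are therefore disjoint, and Lemma 5.7 gives $q_v=\kappa(v)$.

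Hence $L_v$ has type
$$[\iota_{\kappa(v1)}]::\cdots::[\iota_{\kappa(vk)}]::\iota_{\kappa(v)}.$$
So $X$ has type $\iota_\varepsilon$ in the environment $\Gamma_\sigma$, built with the atoms $\iota_{\kappa(v)}$. Conversely, this typing of $X$ and these typings of the $L_v$ yield $\Gamma_\tau\vdash K\langle X\rangle:\iota_\varepsilon$. We conclude by Corollary 5.3, applied to $\tau$ and to $\sigma$. ∎

**Theorem 5.9.** *If $T$ has unbounded Strahler number then, for all terms $M,N$,*
$$[\![M]\!]^{\mathcal E}\subseteq[\![N]\!]^{\mathcal E}\iff M\sqsubseteq_TN.$$

*Proof.* One direction is Corollary 5.3. For the other, let $M\sqsubseteq_TN$ with $M,N$ closed, and let $\vdash M:\alpha$. By Lemma 5.4, $\alpha^+\langle M\rangle\Downarrow\sigma$ for some $\sigma\in S_\alpha$. Take $K$ and $\tau$ from Proposition 5.8.

Then $K\langle\alpha^+\langle M\rangle\rangle\Downarrow\tau$, so $K\langle\alpha^+\langle N\rangle\rangle\Downarrow\tau$. Hence $\alpha^+\langle N\rangle\Downarrow\sigma$, and $\vdash N:\alpha$ by Lemma 5.4. ∎

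### 5.3. Bounded Strahler number

Assume now that $\mathrm{st}(\tau)<d$ for all $\tau\in T$. Choose variables $x,y\notin\Sigma$ and set
$$B_0:=x,\qquad B_{n+1}:=y[B_n][B_n].$$
The *nodes* of $B_d$ are the occurrences of the subterms $B_n$, for $n\le d$, created by this recursion. For a node $v$, let $B_d^v$ be obtained by replacing the subterm $s$ at $v$ with $\eta(s)$. Put
$$M_d:=\oplus\Big(B_d+\sum_vB_d^v\Big),\qquad N_d:=\oplus\Big(\sum_vB_d^v\Big).$$

The idea is that a context returning a tree of $T$ must use some node of $B_d$ as a function. It then cannot notice an $\eta$-expansion of that node.

**Proposition 5.10.** *$M_d\approx_TN_d$.*

*Proof.* We have $N_d\sqsubseteq_TM_d$ by Corollary 5.3. Conversely, let $C\langle M_d\rangle\Downarrow\tau$ with $\tau\in T$, and fix a derivation of $\Gamma_\tau\vdash C\langle M_d\rangle:\iota_\varepsilon$. It suffices to show that each typing $(\Delta,\delta)$ used at the hole is a typing of $N_d$.

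Suppose that one of them is not. It then comes from a derivation for $B_d$. If $s$ has a type $a::\beta$, then $\eta(s)$ has the same type in the same environment. Hence, in that derivation, *every node has an atomic type*. We show that this forces $\mathrm{st}(\tau)\ge d$, a contradiction.

Let $h$ be fresh and let $C':=C\langle\oplus(M_d+h[x^!][y^!])\rangle$. Use the summand $h[x^!][y^!]$ for the chosen typing of the hole, and $M_d$ for all the others. This gives
$$\Gamma_\tau,\ h:[\Delta(x)::\Delta(y)::\delta]\vdash C':\iota_\varepsilon.$$
By Proposition 3.1, some finite normal term has this typing. The variable $h$ occurs in it exactly once, and $\delta$ is an atom. By Lemma 5.2, this term is $\tau$ with one subtree $\tau|_p$ replaced by a term $hPQ$. Consequently:

- $\delta=\iota_p$;
- each point of $\Delta(y)$ is the type of a resource of $Q$, in an environment included in $\Gamma_\tau$.

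Consider a node $B_{n+1}$ whose type is $\iota_q$ for a position $q$ of $\tau$. Let $\iota',\iota''$ be the types of its two children. The point $[\iota']::[\iota'']::\iota_q$ lies in $\Delta(y)$, so it is the type of a resource $Y$ of $Q$. For fresh $z',z''$ and some $\Gamma\subseteq\Gamma_\tau$ we obtain
$$\Gamma,\ z':[\iota'],\ z'':[\iota'']\vdash Y[z'][z'']:\iota_q.$$
Take a finite normal term with this typing. In it $z'$ and $z''$ occur once each, and without arguments since their types are atoms. By Lemma 5.2 they stand at incomparable positions $q',q''$ below $q$, with $\iota'=\iota_{q'}$ and $\iota''=\iota_{q''}$.

By induction on $n$, a node $B_n$ of type $\iota_q$ therefore satisfies $\mathrm{st}(\tau|_q)\ge n$. The root $B_d$ has type $\iota_p$, so $\mathrm{st}(\tau)\ge d$. ∎

No relational model can validate this equation and remain sound for $\approx_T$. We take relational models in the general sense of [8, §2]. The category $\mathbf{Rel}$ has its usual tensor and biproducts, and $!$ is *any* exponential comonad making it a model of differential linear logic. A model is a set $U$ with relations $\mathsf{app}:U\to{!U}\times U$ and $\mathsf{lam}:{!U}\times U\to U$ such that $\mathsf{app}\circ\mathsf{lam}=\mathrm{id}$.

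Besides invariance under reduction, we need only the following parts of that definition.

- Dereliction $\mathsf d:{!U}\to U$ and codereliction $\bar{\mathsf d}:U\to{!U}$ satisfy $\mathsf d\circ\bar{\mathsf d}=\mathrm{id}$.
- Sums are interpreted by unions, and $[\![\eta(M)]\!]=e\circ[\![M]\!]$, where $e:=\mathsf{lam}\circ\mathsf{app}$.
- Let $\rho$ assign subsets of $U$ to the variables. Precomposing with their promotions gives sets $[\![M]\!]\rho\subseteq U$. They satisfy $[\![x]\!]\rho=\rho(x)$ and $[\![M[L]]\!]\rho=[\![M]\!]\rho\cdot[\![L]\!]\rho$, where
$$X\cdot Y:=\{\beta\mid(m,\beta)\in\mathsf{app}(X)\text{ for some }m\in\bar{\mathsf d}(Y)\}.$$

**Theorem 5.11.** *If $T$ has bounded Strahler number, then no relational model, for any exponential, is equationally fully abstract for $\approx_T$.*

*Proof.* Suppose that $U$ is. Proposition 5.10 gives $[\![B_d]\!]\subseteq\bigcup_v[\![B_d^v]\!]$.

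Fix $\gamma\in U$. For $X\subseteq U$, define
$$\gamma\multimap X:=\mathsf{lam}\big(\{(m,\beta)\mid(m,\gamma)\in\mathsf d,\ \beta\in X\}\big).$$
Since $\mathsf{app}\circ\mathsf{lam}$ and $\mathsf d\circ\bar{\mathsf d}$ are identities, $(\gamma\multimap X)\cdot Y$ is $X$ when $\gamma\in Y$, and is empty otherwise.

Take $\rho(x):=\{\gamma\}$ and $\rho(y):=\gamma\multimap(\gamma\multimap\{\gamma\})$. Then $[\![B_n]\!]\rho=\{\gamma\}$ for all $n$. Suppose that $(\gamma,\gamma)\notin e$. In each $B_d^v$, the value $e(\{\gamma\})$ of the expanded node does not contain $\gamma$, so all the nodes above it have the empty value. Thus $\gamma\notin[\![B_d^v]\!]\rho$ for every $v$, which contradicts the inclusion above.

Hence $\mathrm{id}\subseteq e$. For $\tau\in T$, the terms $\oplus(\tau+\eta(\tau))$ and $\eta(\tau)$ therefore have the same interpretation. The first evaluates to $\tau$. The second does not, as all its approximants are abstractions. This contradicts full abstraction. ∎

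*Proof of Theorem B.* The implication (1 ⇒ 2) is Theorem 5.9. The implication (2 ⇒ 3) holds because $\mathcal E$ is a relational model for the finite multiset comonad. The implication (3 ⇒ 1) is Theorem 5.11. ∎

**Corollary 5.12.** *All the sets $T$ of unbounded Strahler number induce the same preorder. On ordinary $\lambda$-terms, the corresponding equivalence is equality of Böhm trees.*

*Proof.* The first claim is Theorem 5.9. By [6], every relational graph model, $\mathcal E$ in particular, equates $\lambda$-terms with the same Böhm tree, and the one-atom version of $\mathcal E$ equates no others. A typing involving a single atom is derivable in $\mathcal E$ exactly when it is derivable in the one-atom version, as one sees by identifying all atoms in the derivation. So $\mathcal E$ equates no others either. ∎

## 6. Full Abstraction with Coefficients

We now let sums be finite linear combinations with non-negative real coefficients, as in the differential $\lambda$-calculus [14]. Infinite sums are computed in $[0,\infty]$, with $0\cdot\infty=0$.

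### 6.1. Observations and interpretation

The Taylor expansion becomes a series $\sum_sM^\circ_s\,s$ of finite terms. It is obtained by replacing each $\mathbb N^!$ with $\sum_n\frac1{n!}[\mathbb N^\circ,\dots,\mathbb N^\circ]$, with $n$ copies, and expanding multilinearly. Every finite term $s$ has a unique normal form $\mathrm{nf}(s)$, with integer coefficients [15]. As in [15, 25], the result of running $M$ is the series
$$\mathrm{NF}(M):=\sum_sM^\circ_s\,\mathrm{nf}(s).$$
We observe the coefficient $\mathrm{NF}(M)_\tau$ of a tree $\tau$, and the *barbed weight*
$$w(M):=\sum_{t\text{ barbed}}\mathrm{NF}(M)_t.$$

The weighted relational semantics [16], over $\mathcal D$ or $\mathcal E$, assigns to $M$ and $\alpha$ a power series $[\![M]\!]_\alpha$ in commuting indeterminates $X_{x,\beta}$. Its monomials are the environments. It is linear in sums, and is defined by the following clauses:

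- $[\![x]\!]_\alpha=X_{x,\alpha}$.
- $[\![\lambda x.M]\!]_{a::\alpha}$ is the coefficient of $\prod_{\beta\in a}X_{x,\beta}$ in $[\![M]\!]_\alpha$, viewed as a series in the $X_{x,\beta}$. Abstractions have value $0$ at the atoms of $\mathcal E$.
- $[\![M[L_1,\dots,L_k,\mathbb N^!]]\!]_\alpha$ is the coefficient of $\xi_1\cdots\xi_k$ in
$$\sum_a[\![M]\!]_{a::\alpha}\prod_{\beta\in a}\Big([\![\mathbb N]\!]_\beta+\sum_i\xi_i[\![L_i]\!]_\beta\Big).$$

We write $[\![M]\!]_{\Gamma,\alpha}$ for the coefficient of $\Gamma$. It is non-zero exactly when $\Gamma\vdash M:\alpha$, forgetting the positive scalars of $M$. Interpretations are ordered coefficientwise, and the clauses are monotone.

Expanding the product in the last clause gives $[\![M]\!]=\sum_sM^\circ_s[\![s]\!]$. Substitution is interpreted by substitution of series. Moreover, the contractum of $(\lambda x.s)[s_1,\dots,s_k]$ is the coefficient of $\xi_1\cdots\xi_k$ in $s\{\sum_i\xi_is_i/x\}$. Hence the interpretation of finite terms is invariant under reduction, and
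$$[\![M]\!]=\sum_t\mathrm{NF}(M)_t\,[\![t]\!].\tag{$\dagger$}$$
A finite normal term has finitely many derivations of each typing, so its coefficients are integers.

### 6.2. Full abstraction

**Theorem 6.1.** *Let $M,N$ be arbitrary terms with coefficients.*

1. *$[\![M]\!]^{\mathcal D}\le[\![N]\!]^{\mathcal D}$ if and only if $w(C\langle M\rangle)\le w(C\langle N\rangle)$ for all $C$.*
2. *Let $T$ have unbounded Strahler number. Then $[\![M]\!]^{\mathcal E}\le[\![N]\!]^{\mathcal E}$ if and only if $\mathrm{NF}(C\langle M\rangle)_\tau\le\mathrm{NF}(C\langle N\rangle)_\tau$ for all $C$ and all $\tau\in T$.*

*Proof.* Below, $A\sim B$ means that $A=kB$ for a positive integer $k$ that depends only on the context and the typings considered.

The contexts $\alpha^+$ and $K$ use their hole linearly, and their bags contain finite normal terms. So each coefficient of the filled context is an integer linear combination of the coefficients of the term in the hole. The coefficients that occur are those of the typings allowed at the hole. By the proofs of Lemma 4.2 and Proposition 5.8, for $M$ closed and $X$ as in that proposition,
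$$[\![\alpha^+\langle M\rangle]\!]_{\Gamma_\theta,\theta(\alpha)}\sim[\![M]\!]_{\alpha^\theta},\qquad[\![K\langle X\rangle]\!]_{\Gamma_\tau,\iota_\varepsilon}\sim[\![X]\!]_{\Gamma_\sigma,\iota_\varepsilon}.\tag{$\ddagger$}$$

(1) Let $\Phi$ send $X_{x,\beta}$ to $1/(k_1!\cdots k_r!)$ if $\beta$ is flat with multisets of cardinalities $k_1,\dots,k_r$, and to $0$ otherwise. Let $t$ be finite and normal.

If $t$ is not barbed, then $[\![t]\!]_*(\Phi)=0$ by Lemma 4.4. If $t$ is barbed, then $[\![t]\!]_*(\Phi)=1$ by induction, since a bag of $k$ resources of type $*$ contributes a factor $k!$. By $(\dagger)$ we get $w(M)=[\![M]\!]_*(\Phi)$, and monotonicity gives the direct implication.

Conversely, we may assume $M$ and $N$ closed. If $\chi(\alpha)\ne0$, then $[\![M]\!]_\alpha=0$ by Lemma 4.3. If $\chi(\alpha)=0$, the proof of Lemma 4.5 shows that only the filling $\theta_*$ contributes to $[\![\alpha^+\langle M\rangle]\!]_*(\Phi)$. By $(\ddagger)$ we get $w(\alpha^+\langle M\rangle)\sim[\![M]\!]_\alpha$, and likewise for $N$ with the same factor. Hence $[\![M]\!]_\alpha\le[\![N]\!]_\alpha$.

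(2) By $(\dagger)$ and Lemma 5.2, $[\![X]\!]_{\Gamma_\tau,\iota_\varepsilon}\sim\mathrm{NF}(X)_\tau$ for every term $X$ and tree $\tau$. This gives the direct implication.

Conversely, assume $M$ and $N$ closed, and let $\sigma\in S_\alpha$. Apply the hypothesis to the context $K\langle\alpha^+\langle\cdot\rangle\rangle$. By $(\ddagger)$,
$$\mathrm{NF}(\alpha^+\langle M\rangle)_\sigma\le\mathrm{NF}(\alpha^+\langle N\rangle)_\sigma.$$
By $(\dagger)$, $(\ddagger)$ and the proof of Lemma 5.4,
$$\sum_{\sigma\in S_\alpha}\mathrm{NF}(\alpha^+\langle M\rangle)_\sigma\,[\![\sigma]\!]_{\Gamma_{\theta_0},\theta_0(\alpha)}\sim[\![M]\!]_\alpha,$$
and likewise for $N$ with the same factor. Hence $[\![M]\!]_\alpha\le[\![N]\!]_\alpha$. ∎

## 7. Conclusions and Further Works

The models $\mathcal D$ and $\mathcal E$ describe observational preorders of the resource calculus itself, on all terms, with or without coefficients. In every case the separating contexts are finite and contain neither sums nor promotion. The following table collects the results for the $\partial\lambda$-calculus without tests.

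| Observation | Full abstraction | Reference |
|---|---|---|
| may-solvability | fails for $\mathcal D$ | [5] |
| barbed convergence | holds for $\mathcal D$ | Thm. 4.6 |
| number of head variables | holds for $\mathcal D$ | Thm. 4.6 |
| data of unbounded Strahler number | holds for $\mathcal E$ | Thm. 5.9 |
| data of bounded Strahler number | fails for every relational model | Thm. 5.11 |
| barbed weight | holds for weighted $\mathcal D$ | Thm. 6.1 |
| weights of data of unbounded Strahler number | holds for weighted $\mathcal E$ | Thm. 6.1 |

The preorders of bounded data types lie outside relational semantics, and we have not described them.

**Question 7.1.** How does $\sqsubseteq_T$ depend on $T$ when the Strahler number is bounded? Which models are fully abstract for Booleans, or for numerals?

Breuvart's counterexample has a counterpart for Scott's $\mathcal D_\infty$ and the non-deterministic $\lambda$-calculus (see the arXiv version of [5]). Lemmas 4.3 and 5.7 rely on linearity, so our proofs do not apply there.

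**Question 7.2.** Does Theorem B have an analogue for filter models and the non-deterministic $\lambda$-calculus?
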